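\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spm}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\br}{\mathbf{r}}
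\newcommand{\FX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rbar}{\overline{r}}

\begin{document}

\title{\textbf{\textsc{Companion points and the locally analytic socle\\ in the Steinberg case, by counting dimensions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~He's theorems on classicality, companion points and the locally analytic socle for Galois representations which are of Steinberg type at a place above $p$. Local models, cycles and partial eigenvarieties are replaced by two applications of Krull's height theorem on the patched eigenvariety. The proof keeps the Taylor--Wiles assumptions, needs no hypothesis on the trianguline variety, and includes the case where the local field is $\Q_p$.
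\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $p$ be a prime and $n\geq 2$. Breuil's locally analytic socle conjecture \cite{Br1,Br2} predicts which Orlik--Strauch representations embed in a Hecke eigenspace of completed cohomology. Its counterpart on eigenvarieties predicts all the points lying above a given Galois representation \cite{Ha}. For generic crystalline representations with regular weights, both were proved under Taylor--Wiles assumptions by Breuil--Hellmann--Schraen \cite{BHS3}; see \cite{Wu,BD} for extensions. The Steinberg case is not generic. It was studied by Ding \cite{Di1} for $n=2$ and by He \cite{He} for all $n$. Our purpose is to give a simpler proof of the main theorems of \cite{He}.

We use the global setting of \cite[\S1, \S5.1]{He}. Thus $F/F^+$ is a CM extension in which the places above $p$ split, and $\mathbf{G}$ is a definite unitary group in $n$ variables over $F^+$, split over $F$. We fix a place $\fp\mid p$, and put $L=F^+_\fp$ and $G=\GL_n(L)$. We also fix a level $U^\fp$ away from $\fp$, weights and types at the other places above $p$, a large coefficient field $E/\Q_p$, and a residual representation $\overline\rho$ of $\Gal_F$. Let $\widehat S$ be the resulting space of $p$-adic automorphic forms localized at $\overline\rho$, a unitary Banach representation of $G$. Let $Y$ be its eigenvariety. A point of $Y$ is a pair $(\rho,\chi)$, where $\rho$ deforms $\overline\rho$ and $\chi$ is a character of the diagonal torus $T$ occurring in Emerton's Jacquet module $J_B(\widehat S^{\an}[\fm_\rho])$.

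\begin{hypothesis}[Taylor--Wiles]\label{TW}
The prime $p$ is odd. The extension $F/F^+$ is unramified, $\zeta_p\notin F$, the group $\mathbf G$ is quasi-split at all finite places, and the level is hyperspecial at the inert places. The representation $\overline\rho$ is absolutely irreducible and $\overline\rho(\Gal_{F(\zeta_p)})$ is adequate.
\end{hypothesis}

As in \cite{He}, this serves only to provide the patched representation recalled in \S\ref{patched}.

Suppose that $\rho_L=\rho|_{\Gal_L}$ is of \emph{Steinberg type}: it is semistable, its Hodge--Tate weights $h=(h_{\tau,1}>\dots>h_{\tau,n})_{\tau:L\to E}$ are regular, and $N^{n-1}\neq0$ on $D_{\st}(\rho_L)$. Its Frobenius eigenvalues are then $\alpha,q\alpha,\dots,q^{n-1}\alpha$, where $q$ is the cardinality of the residue field of $L$. Its $(\varphi,\Gamma)$-module has a unique triangulation, whose weights are $w_\rho(h)$ for an element $w_\rho$ of $\sW=\prod_\tau S_n$. Put $\lambda=(h_{\tau,i}+i-1)_{\tau,i}$, and for $w\in\sW$ put
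\[
\chi_w=z^{w\cdot\lambda}\,\delta_B\,(\unr(\alpha)\circ\det).
\]
Let $C(w)$ be the irreducible quotient of the Orlik--Strauch representation $\cF_{\overline B}^G(\overline L(-w\cdot\lambda),\unr(\alpha)\circ\det)$; see \S\ref{socle}.

In the three theorems below we assume Hypothesis \ref{TW}, that $\rho_L$ is of Steinberg type, and that $\rho$ comes from some point of $Y$.

\begin{thm}[Classicality]\label{thmA}
The space $\widehat S[\fm_\rho]$ contains a nonzero locally algebraic vector.
\end{thm}

\begin{thm}[Companion points]\label{thmB}
The points of $Y$ above $\rho$ are exactly the $(\rho,\chi_w)$ with $w\leq w_\rho$ in the Bruhat order.
\end{thm}

\begin{thm}[Locally analytic socle]\label{thmC}
The representation $C(w)$ embeds in $\widehat S^{\an}[\fm_\rho]$ if and only if $w\leq w_\rho$.
\end{thm}

These are \cite[Theorems 1.2--1.4]{He}. In the notation used there $w_\rho=w_{\cF}\underline w_0$, so $w\underline w_0\leq w_\rho$ means $w\geq w_{\cF}$.\footnote{We normalize $\chi_w$ as in \cite[\S5.2]{He}. The unramified twist in $C(w)$ is written $\beta=\alpha q^{(n-1)/2}$ in \cite{He}. With unnormalized induction and this $\chi_w$, the central character forces the twist to be $\alpha$.} In \cite{He} it is also assumed that $L\neq\Q_p$, and that the Steinberg points with the parameters of their triangulations lie on the trianguline variety \cite[Hypotheses 1.12, 1.13]{He}. We need neither assumption. More recently Qian \cite{Qi} has determined the \emph{local} companion points under regularity conditions, by combining local models with a dimension argument. That result is not used here.

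The proof in \cite{He} builds a variant of the local model of \cite{BHS3}, deduces that the trianguline variety is locally irreducible, and compares cycles with the help of the partial de Rham method of \cite{Wu}. We now explain what replaces this. Let $d=[L:\Q_p]$. The patched eigenvariety $X$ has dimension $\nu+nd$, where $\nu$ is the dimension of the patched space of semistable representations of any fixed regular weight. In the latter space, the locus where a Frobenius-stable flag has position $w$ relative to the Hodge filtration has dimension at most $\nu-\ell(w)$. We play this upper bound against Krull's lower bound twice.

\begin{enumerate}
\item Near a dominant Steinberg point of position $w$, the semistable locus of $X$ is cut out by the entries of an endomorphism which preserves two flags. By linear algebra, fewer than $nd+\ell(w)$ equations suffice when $w\neq1$. So no component of this locus consists of critical points. This gives classicality.
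\item Consider a point of $X$ whose weights differ from those of its triangulation by a simple reflection. The locus where this happens is cut out by one equation, so it has fibres of dimension $\nu$ over the weight space. If the companion point were missing, a very regular fibre would consist of classical points, by a slope estimate. We would get a $\nu$-dimensional family of critical semistable representations, which is impossible.
\end{enumerate}
An induction over Schubert strata finishes the proof.

Several ingredients come from earlier work. The use of exterior powers follows \cite{KPX,Li}. The endomorphism and the two flags are the data defining the local model map of \cite{BHS3}. We construct them directly from the classical normal form of a regular singular connection, and we use nothing about the smoothness of that map or the geometry of its target. The linear relations in step 1 are of the kind used in \cite{BHS2,Bg} to bound tangent spaces. The closest precedent for step 2 is the idea of Ding \cite{Di2} and Wu \cite{Wu} that companion points come from a failure of the partial de Rham property. The slope estimate is Emerton's \cite[\S4.4]{Em}. The closed subsets of Lemma \ref{closed} and the passage to closures of strata are from \cite{BHS3}, and the last step in \S\ref{socle} is as in \cite{He}. What we add is the two dimension counts. We do not reprove the results of \cite{He} on local models and coherent sheaves.

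\section{Preliminaries}

\subsection{General notation}\label{notation}

Let $\Sigma$ be the set of the $d$ embeddings $L\to E$. Let $\varpi$ be a uniformizer of $L$, let $L_0$ be its maximal unramified subfield, and write $q=p^f$. We replace $E$ by a finite extension whenever convenient, for instance to make a point rational; none of our assertions is affected. Points of rigid spaces are classical points, and \emph{closed} means Zariski-closed.

Let $B$ and $\overline B$ be the upper and lower triangular subgroups of $G$, let $\delta_B$ be the modulus character, and let $T_0=(\cO_L^\times)^n\subset T$. Write $\widehat T$ and $\widehat T_0$ for the rigid spaces of characters of $T$ and $T_0$. A character $\delta=(\delta_1,\dots,\delta_n)$ has weights $\wt(\delta)=(\wt_\tau(\delta_i))_{\tau,i}$, and $\wt:\widehat T_0\to\mathbb A^{nd}$ is \'etale. The cyclotomic character $\epsilon=\unr(q^{-1})\prod_\tau\tau$ has Hodge--Tate weight $1$.

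For $k\in(\Z^n)^\Sigma$, put $z^k(a)=\prod_{\tau,i}\tau(a_i)^{k_{\tau,i}}$ and $w(k)_{\tau,i}=k_{\tau,w_\tau^{-1}(i)}$. Let $\fg=\prod_\tau\mathfrak{gl}_n$, and let $\fn$ be its strictly upper triangular subalgebra. We index the simple roots by pairs $\gamma=(\tau,i)$ with $i<n$, and view them in $(\Z^n)^\Sigma$. Put $k_\gamma=k_{\tau,i}-k_{\tau,i+1}$, so that $s_\gamma(k)=k-k_\gamma\gamma$. We call $k$ \emph{regular dominant} if all $k_\gamma$ are positive.

Let $h$ be regular dominant. Suppose given, for each $\tau$, an $n$-dimensional space with a complete flag $F_\bullet$ and an increasing filtration $H_\bullet$ whose jumps are the $h_{\tau,i}$. The \emph{position} of $(F,H)$ is the element $w\in\sW$ such that $H$ induces on $F_i/F_{i-1}$ the jump $w(h)_{\tau,i}$. Equivalently, there are bases $(v_i)$ with
\begin{equation}\label{adapted}
F_i=\langle v_1,\dots,v_i\rangle,\qquad H_a=\langle v_i: w(h)_{\tau,i}\leq a\rangle .
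\end{equation}
If one of $F,H$ is fixed, position $w$ defines a Schubert cell of codimension $\ell(w)$ in the flag variety $\Fl$ of $\prod_\tau\GL_n$. Its closure is the locus of position $\geq w$.

\subsection{\texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}

Let $\cR_A$ be the Robba ring of $L$ with coefficients in an affinoid $E$-algebra $A$, and let $\cR_A(\delta)$ be the $(\varphi,\Gamma)$-module of rank one attached to a character $\delta$ of $L^\times$. We use the following standard facts.

\begin{enumerate}
\item[(D1)] \cite[\S6.2]{KPX} Over a field, every object of rank one is some $\cR(\delta)$. If there is a nonzero map $\cR(\delta)\to\cR(\delta')$, then $\delta/\delta'=\prod_\tau\tau^{m_\tau}$ with integers $m_\tau\geq0$, and the map is an isomorphism after inverting $t$.

\item[(D2)] \cite[\S5.3]{Be1}, \cite{Fo}, \cite[\S1]{Li} Localize a $(\varphi,\Gamma)$-module $D$ over $\cR_A$ at $\zeta_{p^m}-1$ for $m\gg0$, and take the factor given by an embedding $L(\zeta_{p^m})\to E$ extending $\tau$. The result is a finite projective $A[[t]]$-module $\bD_\tau(D)$; increasing $m$ only extends scalars. The Lie algebra of $\Gamma$ acts on it by an $A$-linear operator $\nabla$ with $\nabla(av)=t\frac{da}{dt}v+a\nabla v$, whose reduction modulo $t$ is Sen's operator. The functor $\bD_\tau$ is exact, and commutes with tensor operations and base change. The module $\bD_\tau(\cR_A(\delta))$ has a basis on which $\nabla$ acts by $\wt_\tau(\delta)$.

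If $A$ is finite over $E$, then $D$ is de Rham if and only if each $\bD_\tau(D)[1/t]$ is spanned by $\ker\nabla$. In that case $\ker\nabla=D_{\dR}(D)_\tau$, and the Hodge filtration, indexed increasingly, is $H_a=\ker\nabla\cap t^{-a}\bD_\tau(D)$.

\item[(D3)] \cite[\S6]{Be1}, \cite{Be2} A de Rham object which is a successive extension of semistable ones is semistable. If $r$ is semistable with regular dominant weights $h$, the triangulations of $D_{\rig}(r)$ correspond to the $(\varphi,N)$-stable complete flags of $D_{\st}(r)$. A flag with ordered $\varphi^f$-eigenvalues $\phi=(\phi_1,\dots,\phi_n)$, and with position $w$ relative to the Hodge filtration, gives the parameter $z^{w(h)}\unr(\phi)$.
\end{enumerate}

Let $\rbar=\overline\rho|_{\Gal_L}$, with framed deformation ring $R^\square_{\rbar}$, and put $\FX_{\rbar}=(\Spf R^\square_{\rbar})^{\rig}$. The trianguline variety $X_{\tri}\subset\FX_{\rbar}\times\widehat T$ has the following properties.

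\begin{enumerate}
\item[(D4)] \cite[Th\'eor\`eme 2.6]{BHS1}, \cite[Theorem 6.3.13]{KPX} On a Zariski-open dense subset $U_{\tri}\subset X_{\tri}$, the module $D_{\rig}(r)$ has a triangulation of parameter $\delta$. At every point $(r,\delta)\in X_{\tri}$ it has a triangulation of parameter $\delta z^m$ for some $m\in(\Z^n)^\Sigma$, and its $\tau$-Sen weights are the $\wt_\tau(\delta_i)$.
\end{enumerate}

\subsection{Some preliminaries on semistable deformation spaces}

Let $h$ be regular dominant. Kisin \cite[Theorem 2.5.5, Corollary 2.6.2, Theorem 3.3.4]{Ki} constructs a closed subspace $\FX^h\subset\FX_{\rbar}$, equidimensional of dimension $n^2+dn(n-1)/2$. Its points with values in a finite local $E$-algebra are the semistable lifts whose reduction has weights $h$. It carries a locally free filtered $(\varphi,N)$-module which specializes to $D_{\st}$ at all these points.

Let $\FX^{h}_0\subset\FX^h$ be the open subset where $\varphi^f$ has $n$ distinct eigenvalues. Let $\FX^h_c\subset\FX^h_0$ be the subset where some $\varphi$-stable complete flag has a position of length $\geq c$.

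\begin{lem}\label{upper}
The subset $\FX^h_c$ is closed in $\FX^h_0$, of codimension at least $c$.
\end{lem}

\begin{proof}
Let $\mathcal Y$ be the space of structures $(\varphi,N)$ on $(L_0\otimes E)^n$ for which $\varphi^f$ has distinct eigenvalues. The space of bases of $D_{\st}$ is smooth and surjective over $\FX^h_0$, and it maps to $\mathcal Y\times\Fl$ by $(\varphi,N,H)$. This map is formally smooth, hence flat (cf.\ \cite[Proposition 3.3.1]{Ki}). Indeed, an Artinian deformation of a weakly admissible module is a successive extension of copies of it. It is therefore weakly admissible, and comes from a deformation of the Galois representation.

Our condition defines a subset of $\mathcal Y\times\Fl$, which is closed because the variety of flags is proper. A point of $\mathcal Y$ has finitely many $\varphi$-stable flags. So the fibre of this subset over it is a finite union of Schubert varieties of codimension $\geq c$. Flat pullback preserves codimension, and the lemma follows.
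\end{proof}

From now on $h$ denotes the weights of $\rho_L$. Let $\FX^{\St}\subset\FX^h_0$ be the open subset where $N^{n-1}\neq0$. For $r\in\FX^{\St}$ the Frobenius eigenvalues are $\alpha_r,q\alpha_r,\dots,q^{n-1}\alpha_r$. Here $\alpha_r$ is an analytic function of $r$, being a constant multiple of the trace of $\varphi^f$. The only $(\varphi,N)$-stable flag is $(\ker N^i)_i$, and it is a flag of subbundles. Let $w_r$ be its position, and put
\[
\delta_{r,w}=z^{w(h)}\unr(\alpha_r,q\alpha_r,\dots,q^{n-1}\alpha_r)\qquad(w\in\sW).
\]
By (D3), $D_{\rig}(r)$ has a unique triangulation, of parameter $\delta_{r,w_r}$. Hence (D4) gives:

\begin{lem}\label{shape}
If $r\in\FX^{\St}$ and $(r,\delta)\in X_{\tri}$, then $\delta=\delta_{r,w}$ for a unique $w\in\sW$.\qed
\end{lem}

\section{Trianguline families at a Steinberg point}\label{local}

In this section $\Omega=\Spm A$ is a reduced affinoid with a morphism $x\mapsto(r_x,\delta_x)$ to $X_{\tri}$. Let $D$ be the associated $(\varphi,\Gamma)$-module over $\cR_A$, let $\delta$ be the associated character, and put $\kappa=\wt(\delta)\in(A^n)^\Sigma$. We assume:
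\begin{enumerate}
\item[(a)] the preimage $\Omega^\circ$ of $U_{\tri}$ is Zariski-dense in $\Omega$;
\item[(b)] for $i\neq j$, the function $\kappa_{\tau,i}-\kappa_{\tau,j}$ is nonconstant on each irreducible component of $\Omega$.
\end{enumerate}
We fix $y\in\Omega$ with $r:=r_y\in\FX^{\St}$, and write $\delta_y=\delta_{r,w}$ and $k=w(h)$. We shrink $\Omega$ around $y$ freely; this preserves (a) and (b). In particular we take each $\bD_\tau(D)$ to be free. Since $A$ is reduced, (D4) shows that $\nabla$ has characteristic polynomial $\prod_i(X-\kappa_{\tau,i})$ on $\bD_\tau(D)/t$.

\subsection{Exterior powers}

Put $\Delta_i=\delta_1\cdots\delta_i$.

\begin{lem}\label{wedge}
After shrinking $\Omega$, there are morphisms $e_i:\cR_A(\Delta_i)\to\wedge^iD$, for $1\leq i\leq n$, with the following properties.
\begin{enumerate}
\item[(1)] They satisfy the Pl\"ucker relations, and are nonzero at every point.
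\item[(2)] For each $x\in\Omega$, there is a triangulation $D_{x,\bullet}$ of $D_x$ such that $e_{i,x}$ takes values in $\wedge^iD_{x,i}$.
\item[(3)] For $\gamma=(\tau,i)$, let $m_\gamma(x)$ be the order of vanishing of $\bD_\tau(e_{i,x})$ at $t=0$. Then $D_{x,\bullet}$ has parameter $\delta_x\prod_\gamma z^{-m_\gamma(x)\gamma}$. The integers $m_\gamma(x)$ are upper semicontinuous in $x$, and vanish on $\Omega^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorems 4.4.3, 4.4.5]{KPX}, the cohomology of $(\wedge^iD)(\Delta_i^{-1})$ is computed, compatibly with base change, by a complex $P^0\to P^1\to P^2$ of finite projective $A$-modules. The kernel of $P^0\to P^1$ at a point $x$ is thus $\Hom(\cR(\Delta_{i,x}),\wedge^iD_x)$. It is nonzero on $\Omega^\circ$, hence everywhere. At $y$ it has dimension at most one, because the eigenvalue $\alpha_r^iq^{0+1+\dots+(i-1)}$ of $\varphi^f$ on $\wedge^iD_{\st}(r)$ is simple. After shrinking, it has dimension one everywhere. As $A$ is reduced, the kernel over $A$ is then invertible and commutes with base change. We shrink again and let $e_i$ be a generator.

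The Pl\"ucker relations say that, for $i\leq j$, the natural map $\wedge^i\otimes\wedge^j\to\wedge^{i-1}\otimes\wedge^{j+1}$ kills $e_i\otimes e_j$. At a point of $\Omega^\circ$, the $e_{i,x}$ are the determinants of a triangulation of parameter $\delta_x$, by uniqueness. So the relations hold there, and hence over $A$. This proves (1).

For (2), take $D_{x,i}=\{v\in D_x: v\wedge e_{i,x}=0\}$. These are saturated $(\varphi,\Gamma)$-submodules. By (1), applied over the total ring of fractions of $\cR_{k(x)}$, they form a complete flag.

By (D1), $\wedge^iD_{x,i}\cong\cR(\Delta_{i,x}\prod_\tau\tau^{-m_\tau})$ for some integers $m_\tau\geq 0$, and $\bD_\tau(e_{i,x})\neq0$. Comparing the eigenvalues of $\nabla$ shows that $m_\tau$ is the order of vanishing of $\bD_\tau(e_{i,x})$. For $i=n$ it is zero, by (D4). This gives the formula in (3). Finally, the order of vanishing of a power series with coefficients in $A$ is upper semicontinuous.
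\end{proof}

\subsection{Two flags and an endomorphism}

Let $\cO$ be the localization of $A$ at $y$, with maximal ideal $\fm$.

\begin{pro}\label{flags}
For each $\tau$ there is a free $\cO$-module $\cD_\tau$ of rank $n$, with an endomorphism $\psi_\tau$, a complete flag $F_\bullet$, and an increasing filtration $H_\bullet$ by direct summands with jumps $h_{\tau,i}$, such that:
\begin{enumerate}
\item[(1)] $\psi_\tau$ preserves $F$ and $H$, and acts by $\kappa_{\tau,i}-k_{\tau,i}$ both on $F_i/F_{i-1}$ and on $\gr^H_{k_{\tau,i}}$;
\item[(2)] modulo $\fm$, all the $\psi_\tau$ vanish and $(F,H)$ has position $w_r$;
\item[(3)] over any Artinian quotient of $\cO$ in which all the $\psi_\tau$ vanish, the Galois representation is semistable.
\end{enumerate}
\end{pro}

\begin{proof}
We drop $\tau$ from the notation, and put $\bD=\bD_\tau(D)\otimes_{A[[t]]}\cO[[t]]$. The $\kappa_j$ are congruent modulo $\fm$ to the distinct integers $k_j$, so $\nabla$ is diagonalizable on $\bD/t$. For $a\geq1$, a change of basis by $1+t^aQ$ leaves the matrix of $\nabla$ unchanged modulo $t^a$. It adds $(\kappa_l-\kappa_j+a)Q_{lj}$ to the coefficient of $t^a$ in the entry $(l,j)$. This factor is a unit unless $a=k_j-k_l$. By successive approximation, $\bD$ has a basis $(f_j)$ with
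\[
\nabla f_j=\kappa_jf_j+\sum_{l:\,k_l<k_j}b_{lj}\,t^{k_j-k_l}f_l,\qquad b_{lj}\in\cO .
\]
Put $g_j=t^{-k_j}f_j$, $\cD=\bigoplus_j\cO g_j$ and $H_a=\langle g_j:k_j\leq a\rangle$. Then $\nabla$ restricts to an endomorphism $\psi$ of $\cD$:
\[
\psi g_j=(\kappa_j-k_j)g_j+\sum_{l:\,k_l<k_j}b_{lj}\,g_l .
\]
This gives (1) for $H$, and shows that $\psi$ is nilpotent modulo $\fm$.

We have $\wedge^i\bD[1/t]=(\wedge^i\cD)((t))$, and $\nabla$ acts on $t^a\wedge^i\cD$ by $a+\psi$. Here $\psi$ acts on $\wedge^i\cD$ as a derivation. By (D2), $e_i$ gives a vector of $\wedge^i\bD$, still written $e_i$, with $\nabla e_i=(\kappa_1+\dots+\kappa_i)e_i$. The operator $a+\psi-(\kappa_1+\dots+\kappa_i)$ is invertible unless $a=k_1+\dots+k_i$. Therefore
\[
e_i=t^{k_1+\dots+k_i}\,\overline e_i,\qquad \overline e_i\in\wedge^i\cD,\qquad \psi\,\overline e_i=\sum_{j\leq i}(\kappa_j-k_j)\,\overline e_i .
\]
By Lemma \ref{wedge}, the $\overline e_i$ are nonzero modulo $\fm$ and satisfy the Pl\"ucker relations. So they define a flag of direct summands $F_i=\{v:v\wedge\overline e_i=0\}$. The last equation shows that $\psi$ preserves $F_i$ and has trace $\sum_{j\leq i}(\kappa_j-k_j)$ on it. This proves (1).

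At $y$, the operator $a+\psi$ is invertible for $a\neq0$, so $\ker\nabla$ is the kernel of $\psi$ on $\cD/\fm$. As $r$ is de Rham, (D2) shows that $\psi\equiv0 \bmod \fm$, and that $\cD/\fm=D_{\dR}(r)_\tau$ with Hodge filtration $H$. By Lemma \ref{wedge}(2), $F$ reduces to the flag induced by the unique triangulation of $D_y$. This proves (2).

Over a quotient as in (3), the $g_j$ are killed by $\nabla$, so the representation is de Rham. It is a successive extension of copies of $r$, hence semistable by (D3).
\end{proof}

\subsection{Local applications}

\begin{cor}\label{bruhat}
We have $w\leq w_r$.
\end{cor}

\begin{proof}
At a generic point of $\Spec\cO$, the eigenvalues $\kappa_{\tau,i}-k_{\tau,i}$ of $\psi_\tau$ are distinct by (b). By Proposition \ref{flags}(1), a basis of eigenvectors satisfies \eqref{adapted}. So the generic position is $w$, and the position $w_r$ at the closed point is $\geq w$.
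\end{proof}

Let $\Omega^{\st}\subset\Omega$ be the preimage of $\FX^h$.

\begin{pro}\label{lower}
If $w=1$, then $\dim_y\Omega^{\st}\geq\dim_y\Omega-nd-\ell(w_r)$. The inequality is strict if $w_r\neq1$.
\end{pro}

\begin{proof}
Let $J\subset\fm$ be the ideal generated by the matrix entries of the $\psi_\tau$. By Proposition \ref{flags}(3), the ideal of $\Omega^{\st}$ lies in $J+\fm^a$ for all $a$, hence in $J$. So $\dim_y\Omega^{\st}\geq\dim\cO/J$.

Consider the following conditions on an element of $\bigoplus_\tau\End(\cD_\tau)$: it preserves $F$, it preserves $H$, and it has the same eigenvalue on $F_i/F_{i-1}$ as on $\gr^H_{h_{\tau,i}}$. They form a system of homogeneous $\cO$-linear equations, as one sees by using one basis adapted to $F$ and another adapted to $H$. Since $k=h$, the element $(\psi_\tau)_\tau$ is a solution.

Let $e$ be the dimension of the space of solutions of the system reduced modulo $\fm$. If the system has $e+e'$ unknowns, one of its $e'\times e'$ minors is a unit. By Cramer's rule, all the entries of $(\psi_\tau)_\tau$ are then linear combinations of $e$ of them. Krull's theorem gives $\dim\cO/J\geq\dim\cO-e$.

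To bound $e$, take bases modulo $\fm$ as in \eqref{adapted}, for the position $w_r$. The endomorphisms preserving both flags are spanned by the $nd$ diagonal elementary matrices and by $\ell(w_r)$ others. The conditions on eigenvalues say that the diagonal is fixed by $w_r$. So $e\leq nd+\ell(w_r)$, with strict inequality if $w_r\neq1$.
\end{proof}

\begin{pro}\label{divisor}
Suppose that $w_r=s_\gamma w>w$ for a simple root $\gamma$, so that $c:=k_\gamma>0$. After shrinking $\Omega$, there is $\theta\in A$ with $\theta(y)=0$ and the following property. If $\theta(x)=0$, then $\kappa_\gamma(x)=c$, and $D_x$ has a triangulation of parameter $\delta_xz^{-c\gamma}$.
\end{pro}

\begin{proof}
Write $\gamma=(\tau,i)$. Since $\delta_{r,w_r}=\delta_yz^{-c\gamma}$, Lemma \ref{wedge}(3) gives $m_\gamma(y)=c$, and $m_{\gamma'}(y)=0$ for $\gamma'\neq\gamma$. We shrink $\Omega$ so that, at every point, $m_\gamma\leq c$, the other $m_{\gamma'}$ vanish, and $\kappa_\gamma\notin\{1,\dots,c-1\}$. We also arrange that the $\kappa_{\tau,j}$ are pairwise distinct at every point, and that $\bD_\tau(D)/t$ has a basis $(f_j)$ of eigenvectors with eigenvalues $\kappa_{\tau,j}$.

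At a point of $\Omega^\circ$, the subspace $\bD_\tau(D_{x,i})/t$ is spanned by $f_1,\dots,f_i$. By density,
\[
e_i\equiv\theta\, f_1\wedge\dots\wedge f_i \pmod t
\]
for some $\theta\in A$. Thus $\theta(x)=0$ if and only if $m:=m_\gamma(x)$ is positive. In that case $D_{x,\bullet}$ has parameter $\delta_xz^{-m\gamma}$. The weights of this parameter are the Sen weights of $D_x$, so at $x$ we have
\[
\{\kappa_{\tau,i}-m,\ \kappa_{\tau,i+1}+m\}=\{\kappa_{\tau,i},\ \kappa_{\tau,i+1}\}.
\]
Hence $\kappa_\gamma(x)=m\in\{1,\dots,c\}$, and so $m=c$.
\end{proof}

\section{Global applications}

\subsection{Patched eigenvariety}\label{patched}

Patching \cite[\S2]{CEG}, \cite[\S3.2]{BHS1}, \cite[\S4.1]{Di3} provides rings $S_\infty\to R_\infty=R_\infty^\fp\widehat\otimes R^\square_{\rbar}$, and a unitary Banach representation $\Pi_\infty$ of $G$ with a commuting action of $R_\infty$. The representation $\rho$ defines a point $\br_\rho$ of $\FX_\infty=(\Spf R_\infty)^{\rig}=\FX^\fp\times\FX_{\rbar}$ above $\rho_L$, and
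\begin{equation}\label{specialize}
\Pi_\infty[\fm_{\br_\rho}]=\widehat S[\fm_\rho].
\end{equation}
The space $\cS=(\Spf S_\infty)^{\rig}$ is an open polydisc of dimension
\begin{equation}\label{nu}
\nu=\dim\FX^\fp+n^2+dn(n-1)/2 .
\end{equation}
For a point $\br$ of $\FX_\infty$ we write $r$ for its image in $\FX_{\rbar}$.

Let $U_0\subset B$ be the group of unipotent matrices with entries in $\cO_L$, and let $V$ be the space of $U_0$-invariant locally $R_\infty$-analytic vectors of $\Pi_\infty$. Each $a\in T$ with $aU_0a^{-1}\subset U_0$ acts on $V$ by the Hecke operator
\[
\pi_av=[U_0:aU_0a^{-1}]^{-1}\sum_{u\in U_0/aU_0a^{-1}}uav .
\]
Put $\zeta=\delta_B\cdot(1,\epsilon,\dots,\epsilon^{n-1})$. An \emph{eigenvector at} $(\br,\delta)\in\FX_\infty\times\widehat T$ is a nonzero $v\in V[\fm_\br]$ with $\pi_av=(\delta\zeta)(a)v$ for all such $a$. It is killed by $\fn$, and has weight $\wt(\delta\zeta)$.

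The dual of Emerton's finite slope part $V_{\mathrm{fs}}$ is a coadmissible module, so it defines a coherent sheaf on $\FX_\infty\times\widehat T$. After the twist by $\zeta$, its reduced support is the \emph{patched eigenvariety} $X$. This is the set of points which admit an eigenvector. By \eqref{specialize}, $(\rho,\delta\zeta)\in Y$ if and only if $(\br_\rho,\delta)\in X$. Note that $\delta_{\rho_L,w}\,\zeta=\chi_w$.

We use four known properties.
\begin{enumerate}
\item[(P1)] \cite[Proposition 3.11, Corollaire 3.12]{BHS1} The space $X$ is equidimensional of dimension $\nu+nd$. Each point has a basis of affinoid neighbourhoods which are finite over affinoid opens of $\cS\times\widehat T_0$. (To get a basis from one such neighbourhood, shrink the base and keep the connected component of the point.)
\item[(P2)] \cite[Th\'eor\`eme 3.21]{BHS1} The space $X$ is a union of irreducible components of $\FX^\fp\times X_{\tri}$.
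\item[(P3)] \cite[Lemma 4.17, \S4.28]{CEG} If $\Pi_\infty[\fm_\br]$ contains a nonzero locally algebraic vector, then $r$ is potentially semistable.
\item[(P4)] \cite[Theorem 5.5]{BHS2} If $\eta$ is smooth and $(\br,z^{w(h)}\eta)\in X$, then $(\br,z^h\eta)\in X$.
\end{enumerate}
The papers \cite{BHS1,BHS2} vary all the places above $p$ at once. Their proofs apply unchanged to one place; see \cite[\S4.1]{Di3}. We need (P4) only when the given point of $Y$ is not the dominant point $(\rho,\chi_1)$.

By (P2), small affinoid opens of $X$ satisfy assumption (a) of \S\ref{local}. They satisfy (b) by (P1), since an irreducible component cannot be finite over a hypersurface of $\cS\times\widehat T_0$.

Let $Z=\FX^\fp\times\FX^{\St}$. The maps $y_w(\br)=(\br,\delta_{r,w})$ are disjoint closed sections of $Z\times\widehat T\to Z$. Lemma \ref{shape} and Corollary \ref{bruhat} show that
\begin{equation}\label{onlyif}
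\text{every point of $X$ above $\br\in Z$ is of the form $y_w(\br)$ with $w\leq w_r$.}
\end{equation}
Lemma \ref{upper} and \eqref{nu} show that
\begin{equation}\label{strata}
\dim\{\br\in Z:\ell(w_r)\geq c\}\leq\nu-c .
\end{equation}

\begin{lem}\label{theta}
Let $v$ be an eigenvector at $(\br,\delta)$, and let $P\in U(\fg)$ have weight $k$. If $Pv$ is nonzero and killed by $\fn$, then it is an eigenvector at $(\br,\delta z^k)$.
\end{lem}

\begin{proof}
The annihilator $I\subset U(\fg)$ of the highest weight vector $v$ is stable under the adjoint action of the Lie algebra of $B$. So it is stable under $\Ad(B)$, and it kills $bv$ for all $b\in B$. The class of $P$ in $U(\fg)/I$ is killed by $\mathrm{ad}(\fn)$, so $\Ad(b)P\equiv z^k(b)P \bmod I$. Hence $bPv=z^k(b)Pbv$ for all $b\in B$. This gives both the $U_0$-invariance of $Pv$ and its Hecke eigenvalues.
\end{proof}

Let $I_\mu\subset U(\fg)$ be the annihilator of the highest weight vector of the simple module $L(\mu)$. Let $X(\mu)\subset X$ be the set of points which admit an eigenvector killed by $I_\mu$.

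\begin{lem}\label{closed}
The set $X(\mu)$ is closed. If $\br\in Z$ and $y_{w_r}(\br)\in X$, then $y_{w_r}(\br)\in X(w_r\cdot\lambda)$.
\end{lem}

\begin{proof}
Since $I_\mu$ is $\Ad(B)$-stable, the closed subspace $V[I_\mu]\subset V$ is stable under $R_\infty$ and the $\pi_a$. The functor $(-)_{\mathrm{fs}}$ preserves closed embeddings and eigenspaces \cite[\S3.2]{Em}. So the dual of $V[I_\mu]_{\mathrm{fs}}$ is the quotient of a coadmissible module by a closed submodule. It defines a coherent sheaf, whose support is $X(\mu)$.

Let $v$ be an eigenvector at $y_{w_r}(\br)$. Then $U(\fg)v$ is a quotient of the Verma module of highest weight $w_r\cdot\lambda$. If it is not simple, it contains a vector killed by $\fn$ of weight $w\cdot\lambda$, for some $w>w_r$ \cite[\S5.1--5.2]{Hu}. Lemma \ref{theta} then gives $y_w(\br)\in X$, contradicting \eqref{onlyif}.
\end{proof}

\subsection{Classicality}

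Let $Z^+=\{\br\in Z:y_1(\br)\in X\}$, a closed subset of $Z$. Since $\rho$ comes from a point of $Y$, \eqref{onlyif} and (P4) show that $\br_\rho\in Z^+$.

\begin{pro}\label{dominant}
Every irreducible component $Z'$ of $Z^+$ has dimension $\nu$, and $w_r=1$ on a Zariski-dense subset of $Z'$.
\end{pro}

\begin{proof}
Let $c$ be the minimum of $\ell(w_r)$ on $Z'$. It is attained on a nonempty Zariski-open subset. Choose $\br$ in this subset and on no other component of $Z^+$. Let $\Omega$ be a small affinoid neighbourhood of $y=y_1(\br)$ in $X$. By \eqref{onlyif}, the set $\Omega^{\st}$ coincides with $y_1(Z')$ near $y$. So \eqref{strata}, Proposition \ref{lower} and (P1) give
\[
\nu-c\ \geq\ \dim Z'\ =\ \dim_y\Omega^{\st}\ \geq\ (\nu+nd)-nd-c .
\]
The last inequality would be strict if $c>0$. Hence $c=0$ and $\dim Z'=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose a component $Z'$ containing $\br_\rho$. Proposition \ref{dominant} and Lemma \ref{closed} give $y_1(Z')\subset X(\lambda)$. By \eqref{specialize}, $\widehat S[\fm_\rho]$ contains a locally analytic vector which generates the algebraic $\fg$-module $L(\lambda)$. Such a vector is locally algebraic.
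\end{proof}

\subsection{Global companion points and companion constituents}

\begin{pro}\label{step}
Let $\br\in Z$, and suppose that $w_r=s_\gamma w>w$ for a simple root $\gamma$. If $y_w(\br)\in X$, then $y_{w_r}(\br)\in X$.
\end{pro}

\begin{proof}
Put $y=y_w(\br)$, $k=w(h)$ and $c=k_\gamma$, so that $y_{w_r}(\br)=(\br,\delta_yz^{-c\gamma})$. Suppose that this point is not in $X$. Choose an affinoid neighbourhood $\Omega$ of $y$ and a function $\theta$ as in Proposition \ref{divisor}. We shrink $\Omega$ so that it is finite over an affinoid open of $\cS\times\widehat T_0$, and so that every $x=(\br_x,\delta_x)\in\Omega$ satisfies
\begin{equation}\label{shrink}
(\br_x,\delta_xz^{-c\gamma})\notin X,\qquad |\delta_x(a)|=|\delta_y(a)|\quad\text{for all }a\in T .
\end{equation}

\emph{Step 1: a large fibre of very regular weight.} The closed set $\{\theta=0\}$ has dimension at least $\nu+nd-1$ at $y$. It is finite over an affinoid open of the hypersurface $\cS\times\{\wt_\gamma=c\}$, which is smooth of dimension $\nu+nd-1$. So its image contains a neighbourhood of the image of $y$ in this hypersurface.

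Choose $\xi\in(\Z^n)^\Sigma$ with $\xi_\gamma=0$, and $\xi_{\gamma'}=1$ for all simple roots $\gamma'\neq\gamma$. Put $k'=k+M\xi$, where $M=(q-1)p^m$. As $m\to\infty$, the characters $z^{k'}|_{T_0}$ tend to $\delta_y|_{T_0}$ inside $\{\wt_\gamma=c\}$. So for $m$ large, $k'$ is regular dominant and the closed set
\[
C=\{x\in\Omega:\ \theta(x)=0,\ \delta_x|_{T_0}=z^{k'}|_{T_0}\}
\]
maps onto a set containing a nonempty affinoid open of $\cS$. In particular $\dim C\geq\nu$.

\emph{Step 2: for $m$ large, all points of $C$ are classical.} Let $v$ be an eigenvector at $x\in C$. Its weight $\mu=(k'_{\tau,i}+i-1)_{\tau,i}$ is dominant. For a simple root $\gamma'$, let $P_{\gamma'}\in U(\fg)$ be the $k'_{\gamma'}$-th power of a root vector for $-\gamma'$. As $k'_{\gamma'}=\mu_{\gamma'}+1$, the vector $P_{\gamma'}v$ is killed by $\fn$. By Lemma \ref{theta}, it is either zero or an eigenvector at $(\br_x,\delta_xz^{-k'_{\gamma'}\gamma'})$.

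For $\gamma'=\gamma$ it is zero by \eqref{shrink}. For $\gamma'\neq\gamma$, take $a=\mathrm{diag}(\varpi^{n-1},\dots,\varpi,1)$. The eigenvalue of $\pi_a$ on $P_{\gamma'}v$ would have absolute value
\[
|(\delta_y\zeta)(a)|\cdot|\varpi|^{-k_{\gamma'}-M}.
\]
This is independent of $x$ and tends to infinity with $m$, whereas $\pi_a$ is bounded for the invariant norm of $\Pi_\infty$. So for $m$ large all the $P_{\gamma'}v$ vanish. Then $U(\fg)v$ is the finite-dimensional module $L(\mu)$ \cite[\S2.6]{Hu}, and $v$ is locally algebraic. By (P3), $r_x$ is de Rham.

\emph{Step 3: there are too few such points.} For $x\in C$, write $\delta_x=z^{k'}\unr(\phi)$. By \eqref{shrink},
\[
|\phi_{j+1}/\phi_j|=|q|\cdot|\varpi|^{M\sum_\tau\xi_{(\tau,j)}}<1,
\]
so the $\phi_j$ are distinct. By Proposition \ref{divisor}, $D_{\rig}(r_x)$ has a triangulation of parameter $z^{s_\gamma(k')}\unr(\phi)$. Its graded pieces are crystalline and $r_x$ is de Rham. By (D3), $r_x$ is therefore semistable of weights $k'$, with Frobenius eigenvalues $\phi_j$, and it has a $\varphi$-stable flag of position $s_\gamma$.

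Thus $x\mapsto\br_x$ maps $C$ to $\FX^\fp\times\FX^{k'}_1$. The fibres are finite, since $\phi$ is an ordering of the Frobenius eigenvalues of $r_x$. Lemma \ref{upper} and \eqref{nu} give $\dim C\leq\nu-1$, contradicting Step 1.
\end{proof}

\begin{thm}\label{main}
If $\br\in Z^+$ and $w\leq w_r$, then $y_w(\br)\in X(w\cdot\lambda)$.
\end{thm}

\begin{proof}
Fix an irreducible component $Z'$ of $Z^+$. It has dimension $\nu$ by Proposition \ref{dominant}. Let $Z'_w\subset Z'_{\geq w}$ be the subsets of $Z'$ where $w_r=w$ and $w_r\geq w$ respectively.

We claim that $Z'_w$ is Zariski-dense in $Z'_{\geq w}$. Locally on $Z'$, choose a basis adapted to the flag $(\ker N^i)_i$. The Hodge filtration gives a morphism to $\Fl$, and $Z'_{\geq w}$ is the preimage of a Schubert variety $S$ of codimension $\ell(w)$. This preimage is locally cut out in $Z'\times S$ by $\dim\Fl$ equations, because $\Fl$ is smooth. So all its irreducible components have dimension at least $\nu-\ell(w)$. By \eqref{strata}, the complement of $Z'_w$ in it has smaller dimension. The claim follows.

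We now prove that $y_w(Z'_{\geq w})\subset X$, by induction on $\ell(w)$. For $w=1$ this is the definition of $Z^+$. Otherwise write $w=s_\gamma w'$ with $w'<w$. For $\br\in Z'_w$ we have $y_{w'}(\br)\in X$ by induction, so $y_w(\br)\in X$ by Proposition \ref{step}. As $X$ is closed, the claim completes the induction.

Finally, Lemma \ref{closed} gives $y_w(Z'_w)\subset X(w\cdot\lambda)$. The set $X(w\cdot\lambda)$ is closed, so by the claim it contains $y_w(Z'_{\geq w})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply \eqref{onlyif} and Theorem \ref{main} to $\br_\rho\in Z^+$.
\end{proof}

\subsection{Locally analytic socle conjecture}\label{socle}

Put $\Pi=\widehat S^{\an}[\fm_\rho]$, $\mu=w\cdot\lambda$ and $\eta_0=\unr(\alpha)\circ\det$. Let $\overline L(-\mu)$ be the simple module of highest weight $-\mu$ with respect to $\overline B$. Let $\overline P\supset\overline B$ be the largest parabolic subgroup of $G$ whose Lie algebra acts locally finitely on it. For a smooth character $\eta$ of $T$, let $i(\eta)$ be its unnormalized smooth induction to the Levi subgroup of $\overline P$, from the lower triangular Borel subgroup. We abbreviate $\cF(\pi)=\cF^G_{\overline P}(\overline L(-\mu),\pi)$, and use two known results.

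\begin{enumerate}
\item[(O1)] \cite{OS}, \cite[\S2]{Br1} The functor $\cF$ is exact, and sends irreducible smooth representations to topologically irreducible admissible ones. Moreover $\cF(i(\eta))=\cF^G_{\overline B}(\overline L(-\mu),\eta)$.
\item[(O2)] \cite[Th\'eor\`eme 4.3]{Br2}, \cite[\S5.2]{BHS3} The space $\Hom_G(\cF(i(\eta)),\Pi)$ is nonzero if and only if $\Pi^{U_0}$ contains a Hecke eigenvector of character $z^\mu\eta\delta_B$ killed by $I_\mu$.
\end{enumerate}
The only irreducible quotient of $i(\eta_0)$ is the twisted Steinberg representation $\St\otimes\eta_0$ of the Levi subgroup, and $C(w)=\cF(\St\otimes\eta_0)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $C(w)$ embeds in $\Pi$, then (O2) gives $(\rho,\chi_w)\in Y$. So $w\leq w_\rho$ by Theorem \ref{thmB}.

Conversely, let $w\leq w_\rho$. Theorem \ref{main} and (O2) give a nonzero map $\cF(i(\eta_0))\to\Pi$. By (O1), its image contains $\cF(\pi)$ for some irreducible constituent $\pi$ of $i(\eta_0)$. Like every constituent of a principal series, $\pi$ is a quotient of some $i(\eta)$. We obtain a nonzero map $\cF(i(\eta))\to\Pi$, so $(\rho,z^\mu\eta\delta_B)\in Y$ by (O2). Theorem \ref{thmB} forces $\eta=\eta_0$. Thus $\pi$ is the irreducible quotient of $i(\eta_0)$, and $C(w)=\cF(\pi)$ embeds in $\Pi$.
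\end{proof}

\begin{rmk}
In \cite[\S5.4--5.5]{He} the starting assumption is that $\rho$ is classical. This is a special case of ours. By local--global compatibility at $p$, the locally algebraic vectors then have a nonzero Jacquet module, so $\rho$ comes from a point of $Y$.
\end{rmk}

\end{document}
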